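# Many-body limits on the decoherence of nuclear spins in the frozen core of an electron spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuclear spins close to a donor or colour centre can hold their phase for about a second, far longer than in the bulk crystal. Calculations of this protection have relied on spin pairs or other small clusters. We prove lower bounds on the echo which include the bath interactions to all orders and are uniform in the size of the bath. For any hyperfine profile, the many-body decay is bounded by a sum over pairs which covers the "far bath" and "equivalent pair" mechanisms together. For a nucleus at the centre of a point-dipole hyperfine field, we prove that the echo time $T_{2n}$ grows at least as $(\gamma_e/\gamma_n)^{5/12}$. No bath spin is assumed to be frozen or off resonance: the protection follows from energy conservation. If, in addition, the bath obeys the Genack–Redfield transport equations with Gaussian fluctuations, we obtain the decay in closed form, with stretch exponent $19/8$ and $T_{2n}\propto(\gamma_e/\gamma_n)^{10/19}$. In natural silicon, the bath beyond 80 Å cannot by itself reduce $T_{2n}$ of a $^{29}$Si qubit below about 0.65 s, whatever its dynamics.

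## I. Introduction

Nuclear spins coupled to a localised electron are among the best quantum memories in solids. They underlie the donor architecture for silicon [1] and have served as error-correcting registers in diamond [2]. In natural silicon, the $^{29}$Si nuclei supply both potential qubits and the noise which dephases them. Their bulk Hahn echo time is about 5 ms [3]. Near a neutral donor, however, the hyperfine field detunes neighbouring nuclei from one another and slows their flip-flops, creating a "frozen core" [4].

Guichard *et al.* [5] identified two processes which limit $T_{2n}$ inside this core. One involves some $10^8$ weakly contributing pairs in the far bath. The other involves a few symmetry-related equivalent pairs (EPs), whose hyperfine detuning vanishes. Each gave $T_{2n}\sim1$ s at the pair level of the cluster correlation expansion [6]. An earlier stochastic pair theory gave 0.5 s for the $^{31}$P nucleus [7].

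Experiments found 1.1 s for $^{31}$P and up to 1.3 s for $^{29}$Si [8]. The $^{31}$P decay has a component with stretch exponent near 2.5 [9]. More recent calculations for the nitrogen-vacancy centre include clusters of up to five spins and find enhancements by factors of up to 36 [10]. Clusters have also been supplemented with classical rates to follow the bath to long times [11].

Truncation is delicate in this problem. One second is 200 bulk coherence times, and the dominant far-bath pairs of Ref. [5] have couplings of 0.01–1 Hz, well below the local dipolar fields. Rigorous bounds based on operator norms [12] grow with the number of bath spins and are of no help. To our knowledge, it has not been proved that a frozen core protects a qubit from a fully interacting bath.

Here we bound the echo by the distance from the noise operator to an almost conserved operator. The method combines the geometric speed limit [13] with the use of conserved or slow operators to control correlations [14,15]. We apply it in two settings.

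*(1) Arbitrary hyperfine profile.* The exact decay is bounded by a sum over pairs with Lorentzian denominators, Eq. (7). This holds for a proximate qubit at any site and includes electron-mediated flip-flops.

*(2) Dipolar core.* The far-bath analysis of Ref. [5] uses the fact that a distant spin sees both the electron and the qubit as point dipoles. When this holds throughout the bath, we prove the power law in Eq. (13), with explicit constants and with all resonances allowed.

Section II derives the echo inequality, and Sections III.A and III.B apply it. Section IV gives values for silicon and, under a separately stated transport assumption, the shape of the decay. We conclude in Section V.

## II. Dephasing of a nuclear qubit by an interacting bath

We keep the electron in one eigenstate $m_s$ and use the secular approximation. The qubit $A$ is taken to be detuned from the bath, so that direct flip-flops with it are absent. The bath is any finite set of spins $1/2$. For the two qubit states it evolves under $H\pm B/2$, where

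$$
H=\sum_i h_iI_i^z+V,\qquad V=\sum_{i<j}\left(C_{ij}I_i^zI_j^z+K_{ij}X_{ij}\right),\qquad B=\sum_i c_iI_i^z, \tag{1}
$$

and $X_{ij}=I_i^xI_j^x+I_i^yI_j^y$. All couplings are angular frequencies, and the common nuclear Zeeman term has been removed.

Here $h_i=m_sJ_i$ is the hyperfine shift, and $C_{ij}=b(1-3\cos^2\theta_{ij})/r_{ij}^3$ is the dipolar coupling, with $b=\mu_0\hbar\gamma_n^2/4\pi$. The qubit–bath coupling $c_i$ has the same form, with amplitude $b_A$. The flip-flop strength $K_{ij}$ is $-C_{ij}/2$ plus an electron-mediated term, which vanishes at high field. We characterise the bath by constants such that, for every $i$,

$$
\sum_jC_{ij}^2\le\Lambda^2,\qquad\sum_jK_{ij}^2\le\Lambda_K^2,\qquad\sum_jC_{ij}^2r_{ij}^2\le v^2. \tag{2}
$$

These sums converge for an infinite crystal.

Apply $N$ ideal $\pi$ pulses at times $(k-\frac12)t/N$, so that $N=1$ is the Hahn echo. Let $f(s)=\pm1$ change sign at each pulse, and let $U_\pm$ be the propagators generated by $H\pm f(s)B/2$. For an unpolarised bath the coherence is

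$$
\mathcal L(t)=\operatorname{tr}\,(U_-^\dagger U_+), \tag{3}
$$

where $\operatorname{tr}\mathbb 1=1$. We write $\|O\|^2=\operatorname{tr}O^\dagger O$ and $\Theta=\arccos\operatorname{Re}\mathcal L$. We define $T_{2n}$ as the first time at which $\operatorname{Re}\mathcal L=1/e$, that is, $\Theta=\Theta_*=1.194$.

*Echo inequality.* For every Hermitian bath operator $Q$,

$$
\Theta(t)\le t\,\|B-Q\|+\frac{t^2}{4N}\,\|[H,Q]\|. \tag{4}
$$

To prove this, note that unitaries lie on the unit sphere of the norm $\|\cdot\|$, and that $\Theta$ is the angle between $U_+$ and $U_-$. It is therefore no greater than the length of any path of unitaries joining them. For a family of Hamiltonians $H_\lambda(s)$, Duhamel's formula gives the speed along the path as

$$
\|\partial_\lambda U_\lambda(t)\|=\Big\|\int_0^tU_\lambda^\dagger(s)\,\partial_\lambda H_\lambda(s)\,U_\lambda(s)\,ds\Big\|. \tag{5}
$$

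We use a path with three legs. The first interpolates linearly from $H+fB/2$ to $H+fQ/2$, and the third from $H-fQ/2$ to $H-fB/2$. Each has length at most $t\|B-Q\|/2$.

The middle leg is $H_\lambda=H+\lambda fQ/2$, with $\lambda$ running from $1$ to $-1$. Its speed is $\frac12\|\int_0^t fQ_\lambda\,ds\|$, where $Q_\lambda(s)=U_\lambda^\dagger QU_\lambda$. Because $Q$ commutes with itself, $\|\partial_sQ_\lambda\|=\|[H,Q]\|$. The function $F(s)=\int_0^sf$ vanishes at both ends, and $\int_0^t|F|\,ds=t^2/4N$. Integration by parts then bounds the length of this leg by $t^2\|[H,Q]\|/4N$, which proves Eq. (4).

For $Q=B$ and $N=1$, Eq. (4) reproduces the exact leading term $1-\operatorname{Re}\mathcal L\simeq t^4\|[H,B]\|^2/32$.

The inequality also bounds the echo by the two-point function of the noise. Put $\tau=t/4N$ and $Q=(1+\tau^2\,\mathrm{ad}_H^2)^{-1}B$, where $\mathrm{ad}_H=[H,\cdot\,]$. A component of $B$ at frequency $\omega$ contributes to $\|B-Q\|^2+\tau^2\|[H,Q]\|^2$ with weight $\omega^2\tau^2/(1+\omega^2\tau^2)$. The Cauchy–Schwarz inequality gives

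$$
\Theta^2\le\frac{t^2}{\tau}\int_0^\infty e^{-s/\tau}\,\|B(s)-B\|^2\,ds,\qquad B(s)=e^{iHs}Be^{-iHs}. \tag{6}
$$

No Gaussian statistics are assumed.

The bounds below also hold for an ensemble in which each lattice site is occupied independently with probability $p$. All sums over spins, including those in Eq. (2), are then replaced by their means. The reason is that the squared norms are sums over one, two or three distinct sites, whose occupations factorise. This bounds the mean of $\Theta^2$. Since $\cos[\min(\pi,\sqrt x)]$ is convex and non-increasing in $x$, it also bounds the mean echo.

## III. Decoherence of qubits in the frozen core

### A. Far bath and equivalent pairs

Choose any radius $R$ about the electron. Set $q_i=c_i$ for $r_i<R$ and $q_i=0$ otherwise, and take any $\delta\ge\Lambda+\Lambda_K$. Then, for arbitrary hyperfine shifts,

$$
\Theta\le t\sqrt{\sigma^2+M}+\frac{t^2}{4N}\,\delta\sqrt M, \tag{7}
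$$

where

$$
\sigma^2=\frac14\sum_{r_i\ge R}c_i^2,\qquad M=\frac18\sum_{i<j}\frac{K_{ij}^2\,(q_i-q_j)^2}{(h_i-h_j)^2+\delta^2}. \tag{8}
$$

To derive this, we dress the core spins by a regularised Schrieffer–Wolff term [16]:

$$
Q=\sum_iq_iI_i^z+\sum_{i<j}a_{ij}X_{ij},\qquad a_{ij}=\frac{K_{ij}(q_i-q_j)(h_i-h_j)}{(h_i-h_j)^2+\delta^2}.
$$

Orthogonality gives $\|B-Q\|^2=\sigma^2+\frac18\sum a_{ij}^2\le\sigma^2+M$. By Eqs. (A1) and (A3) of Appendix A,

$$
\|[H,Q]\|^2\le\frac18\sum_{i<j}\Big\{\big[a_{ij}(h_i-h_j)-K_{ij}(q_i-q_j)\big]^2+\delta^2a_{ij}^2\Big\}=\delta^2M .
$$

Substitution in Eq. (4) gives Eq. (7). The effect of all larger clusters is thus bounded by giving each pair a width $\delta$ of the order of the local field.

*Far bath.* Suppose that the spins within $R$ do not flip, so that $K_{ij}=0$ on every bond which touches them. Then $M=0$, and Eq. (7) becomes a simple speed limit:

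$$
T_{2n}\ge\frac{\Theta_*}{\sigma(R)},\qquad\sigma^2(R)\simeq\frac{4\pi}{15}\frac{nb_A^2}{R^3}. \tag{9}
$$

Here $n$ is the spin density. The second expression applies when $R$ is large compared with the lattice spacing and the qubit's distance from the donor.

*Equivalent pairs.* EPs in the core, which have $h_i=h_j$, contribute $\frac18\sum_{\rm EP}K_{ij}^2(c_i-c_j)^2$ to $\delta^2M$. This is the combination which fixes the initial $t^4$ decay of independent pairs. By Eq. (7), it continues to bound their effect when a symmetry shell holds many spins, when shells interact, and when pairs are coupled to the rest of the bath.

*Broken symmetry.* If there are no exact degeneracies, freezing need not be assumed. Work at high field and let the shifts be random, independently of the site occupations. Suppose that, for some $0<\nu\le1$ and all $x>0$,

$$
{\rm Prob}\big(|h_i-h_j|\le x\big)\le\Big[\frac x\delta\,e^{-2(R_{\rm FC}-r)/a}\Big]^\nu,\qquad r=\min(r_i,r_j)<R_{\rm FC}. \tag{10}
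$$

This describes a contact interaction with Bohr radius $a$ whose detunings fall to $\delta$ at the core radius $R_{\rm FC}$. Different shifts need not be independent.

Since $\int_0^\infty2y^{1+\nu}(1+y^2)^{-2}dy\le\pi/2$, every bond touching $r<R$ has a mean value of $\delta^2/[(h_i-h_j)^2+\delta^2]$ no larger than $(\pi/2)e^{-2\nu(R_{\rm FC}-R)/a}$. Using $(q_i-q_j)^2\le2q_i^2+2q_j^2$, we find

$$
\overline{\delta^2M}\le\frac\pi8\,\Lambda_K^2\;\overline{\textstyle\sum_ic_i^2}\;e^{-2\nu(R_{\rm FC}-R)/a}.
$$

Now take $R=R_{\rm FC}-(4a/\nu)\ln(R_{\rm FC}/a)$. Then $\overline M=O(R_{\rm FC}^{-8})$, so the terms involving $M$ in Eq. (7) tend to zero at times $t=O(R_{\rm FC}^{3/2})$. As the core grows with the other parameters fixed, the mean echo of the *entire* bath therefore obeys

$$
T_{2n}\ge[1-o(1)]\,\frac{\Theta_*}{\sigma(R_{\rm FC})}\propto R_{\rm FC}^{3/2}. \tag{11}
$$

### B. Dipolar core

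We next place the qubit at the centre of a point-dipole hyperfine field and work at high field, so that $K_{ij}=-C_{ij}/2$. Then

$$
h_i=b_e\frac{1-3\cos^2\theta_i}{r_i^3},\qquad c_i=\epsilon h_i,\qquad\epsilon=\frac{b_A}{b_e}=\Big|\frac{\gamma_A}{m_s\gamma_e}\Big|,
$$

where $\gamma_A$ is the gyromagnetic ratio of the qubit. The relative sign of $c_i$ and $h_i$ is immaterial.

The noise operator is now $B=\epsilon(H-V)$. Since $H$ is conserved, the qubit frequency can change only by $\epsilon$ times the energy passed to the nuclear interactions. A resonant flip-flop next to the qubit then shifts it by an amount of order $\epsilon\Lambda$, however strongly the two spins are coupled to it individually. That flip-flops in a field gradient draw on this dipolar reservoir was recognised by Genack and Redfield [17].

Taking $Q=\epsilon H$ is of no use, because $\|V\|$ diverges with the size of the bath. We therefore keep only the interaction energy near the core. Let $R_0=(b_e/\Lambda)^{1/3}$, and suppose that at most $4\pi nr^3/3$ spins lie within any radius $r\ge R_0$. Define

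$$
\mathcal N=\frac{4\pi}3nR_0^3,\qquad\Omega=\epsilon\Lambda\sqrt{\mathcal N}=\Big(\frac{4\pi}3\,\epsilon\,nb_A\Lambda\Big)^{1/2}.
$$

With $V_{ij}$ denoting one bond of $V$, choose

$$
Q=B+\epsilon\sum_{i<j}\max(u_i,u_j)\,V_{ij},\qquad u_i=\min\big[1,(R_0/r_i)^3\big].
$$

On every bond touching the core, $Q$ coincides with $\epsilon H$. No energy denominator appears, so resonances need no special treatment. Appendix B shows that

$$
\|B-Q\|^2\le\frac3{16}\Omega^2,\qquad\|[H,Q]\|^2\le\Big(\frac{9\pi^2}{64}+\frac{81}{256}\Big)\frac{\Omega^2v^2}{R_0^2}.
$$

Equation (4) now gives, at all times,

$$
\Theta\le\Omega t\left(0.44+0.33\,\frac{vt}{NR_0}\right). \tag{12}
$$

Since $0.44\,(4/3)+0.33\,(4/3)^2<\Theta_*$, we obtain our main result:

$$
\boxed{\;T_{2n}\ge\frac43\,\min\left\{\frac1\Omega,\ \Big(\frac{NR_0}{\Omega v}\Big)^{1/2}\right\}.\;} \tag{13}
$$

At fixed nuclear parameters, $\Omega\propto\epsilon^{1/2}$ and $R_0\propto\epsilon^{-1/3}$. The Hahn echo time therefore grows at least as $\epsilon^{-5/12}$. With $N\ge v/\Omega R_0\propto\epsilon^{-1/6}$ pulses, the guaranteed time is $4/3\Omega\propto\epsilon^{-1/2}$. These statements hold for every arrangement of spins which satisfies Eq. (2) and the density bound, including arrangements with arbitrarily many EPs.

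The proof uses the point-dipole form of $h_i$ only outside $R_0$. Moreover, the right side of Eq. (4) is subadditive in $(B,Q)$. For a displaced qubit, or for a contact term confined to $r<R_0$, write $c_i=\epsilon h_i+d_i$. Then $\Theta$ is at most the sum of the bound (12) and the bound (7) evaluated with $d_i$ in place of $c_i$.

## IV. Coherence decays

### A. Bounds for silicon

We take natural silicon, with $p=0.0467$, $n=2.33\ {\rm nm^{-3}}$, $b=29.8\ {\rm nm^3\,s^{-1}}$ and the field along [100]. The ensemble values are $\Lambda\simeq440\ {\rm s^{-1}}$ and $v\simeq255\ {\rm nm\,s^{-1}}$ (Appendix B). As in the far-bath calculation of Ref. [5], the qubit is a $^{29}$Si spin at the origin.

With the core radius $R_{\rm FC}=80$ Å quoted there, Eq. (9) gives $\sigma=1.84\ {\rm s^{-1}}$ and $T_{2n}\ge0.65$ s. If all spins beyond 50 Å may flip, it gives $0.32$ s. The pair calculation gave 2 s. No higher-order correction to the far-bath model can therefore change its conclusion that $T_{2n}$ is on the scale of a second or longer.

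For a purely point-dipole electron in the same bath, $\epsilon=6.05\times10^{-4}$, $R_0=4.8$ nm and $\Omega=8.8\ {\rm s^{-1}}$. With no spin assumed frozen, Eq. (12) guarantees $T_{2n}\ge0.07$ s. Evaluating the same norms to leading order in gradients raises this to about 0.17 s (Appendix B).

### B. Shape of the decay

The preceding bounds allow for ballistic transport. To find the actual decay we now make two physical assumptions, which are not proved here and are used only in this subsection and Appendix C.

First, the spin density $m$ and the dipolar energy density $e$ obey the Genack–Redfield equations [17], which we write as

$$
\partial_tm=-\nabla\cdot\mathbf j,\qquad\partial_te=D_e\nabla^2e-\mathbf j\cdot\nabla h,\qquad\mathbf j=-D\Big(\nabla m-\frac{\chi_m}{\chi_e}\,e\,\nabla h\Big). \tag{14}
$$

Here $\chi_m=n/4$ and $\chi_e=3n\Lambda^2/64$ are the equilibrium variances per unit volume. Second, the noise is Gaussian, as is expected when many spins each contribute weakly. Diffusion models of Overhauser noise are familiar from quantum dots [18]. The essential feature here is the coupling to $e$.

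The correlation function of $B$ then has the form $\int\mu(d\gamma)e^{-\gamma|s|}$, and the Hahn echo is

$$
-\ln\mathcal L=t^2\!\int\mu(d\gamma)\,\psi(\gamma t),\qquad\psi(x)=\frac{x-3+4e^{-x/2}-e^{-x}}{x^2}. \tag{15}
$$

*Contact core.* We model the core as a reflecting wall at $R_{\rm FC}$. We have $\psi(x)\le x/12$, with equality to leading order at small $x$. Also $\int\gamma\,\mu(d\gamma)=D\chi_m\int_{r>R_{\rm FC}}|\nabla c|^2d^3r$, and the angular mean of $|\nabla c|^2$ is $12b_A^2/r^8$. For $Dt/R_{\rm FC}^2\to0$, this gives a cubic law of the Klauder–Anderson type [19]:

$$
-\ln\mathcal L\simeq\frac\pi5\,\frac{Dnb_A^2}{R_{\rm FC}^5}\,t^3. \tag{16}
$$

*Dipolar core.* The dipolar energy at $\mathbf r$ relaxes into hyperfine energy at the rate

$$
\gamma(\mathbf r)=\frac{D\chi_m}{\chi_e}|\nabla h|^2=\frac{48D}{R_0^2}\,g(\theta)\Big(\frac{R_0}r\Big)^8,\qquad g=1-2\cos^2\theta+5\cos^4\theta.
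$$

Appendix C shows that, as $\epsilon\to0$, each volume element contributes weight $\epsilon^2\chi_e\,d^3r$ to $\mu$ at this rate. The volume in which the rate exceeds $\gamma$ is $(\mathcal N/n)\langle g^{3/8}\rangle(48D/\gamma R_0^2)^{3/8}$, where the angular mean is $\langle g^{3/8}\rangle\simeq1.081$. Using

$$
\int_0^\infty x^{-11/8}\psi(x)\,dx=(2^{-3/8}-1)\,\Gamma(-19/8)\simeq0.268,
$$

we obtain

$$
-\ln\mathcal L\simeq0.0218\,(\Omega t)^2\Big(\frac{Dt}{R_0^2}\Big)^{3/8}. \tag{17}
$$

The stretch exponent is $19/8$, and $T_{2n}\propto\epsilon^{-10/19}$. By Eq. (6), a lower bound with this power of $\epsilon$ follows from the correlation function alone, without the Gaussian assumption.

Dimensional analysis shows that independent pairs behave differently. To leading order, a pair contributes $\epsilon^2$ times a function of $C_{ij}t$ and $(h_i-h_j)t$. Both arguments are of order one for separations $d\sim(bt)^{1/3}$ and distances $r\sim(b_edt)^{1/4}$. There are of order $n^2d^3r^3\sim(nbt)^2(b_e/b)^{3/4}$ such pairs. This gives a Gaussian decay with $T_{2n}\propto\epsilon^{-5/8}$, which overestimates the protection relative to Eq. (17).

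For illustration we take $D=2\ {\rm nm^2\,s^{-1}}$; its determination from silicon linewidths is discussed in Ref. [20]. The times depend on it only as $D^{-1/3}$ or $D^{-3/19}$. Equation (16) gives 2.3 s for $^{29}$Si and about 1.4 s for $^{31}$P, compared with the measured values of up to 1.3 s and 1.1 s [8]. Equation (17) gives 1.2 s for $^{29}$Si. The measured exponent of about 2.5 [9] lies between $19/8$ and 3. These values are estimates, since silicon is not deep in either asymptotic limit. Neither law describes the additional simple exponential component seen in Ref. [9].

## V. Conclusion

We have shown that the protection of a nuclear qubit by a frozen core holds to all orders in the bath interactions. For any hyperfine profile, Eq. (7) turns a pair sum into a bound on the full many-body echo, including the effect of equivalent pairs. For a dipolar core, Eq. (13) proves that $T_{2n}$ grows at least as $(\gamma_e/\gamma_n)^{5/12}$. In that case energy conservation suffices, even when the core contains resonant spins.

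The proved results are lower bounds. The exponent $10/19$ rests on Eq. (14), and the gap between it and $5/12$ remains open at the microscopic level. For Si:P, $R_{\rm FC}/a\approx4$ is too small for Eq. (11) to be quantitative. A numerical guarantee for a particular proximate site requires the sum $M$ to be evaluated with a realistic wavefunction, which we have not done. That evaluation involves only pairs and no time evolution.

## Appendix A: Commutator norms

Let $Q=\sum_iq_iI_i^z+W$, with $W=\sum_{i<j}(z_{ij}I_i^zI_j^z+a_{ij}X_{ij})$, and put $Y_{ij}=I_i^xI_j^y-I_i^yI_j^x$. Distinct products of spin operators are orthogonal, and each factor contributes $1/4$ to the squared norm. In particular, $\|X_{ij}\|^2=\|Y_{ij}\|^2=1/8$.

From $i[I_i^z,X_{ij}]=-i[I_j^z,X_{ij}]=Y_{ij}$, we have

$$
i[H,Q]=\sum_{i<j}\big[a_{ij}(h_i-h_j)-K_{ij}(q_i-q_j)\big]Y_{ij}+i[V,W]. \tag{A1}
$$

Terms of $V$ and $W$ on the same bond commute. Thus $[V,W]$ contains only three-spin terms and is orthogonal to the first sum.

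For any ordered triple of distinct spins, labelled $1,2,3$, the coefficient of $I_1^xI_2^yI_3^z$ in $i[V,W]$ is $-T_{123}$, where

$$
T_{123}=(K_{13}a_{23}-a_{13}K_{23})+(K_{12}z_{13}-a_{12}C_{13})+(C_{23}a_{12}-z_{23}K_{12}). \tag{A2}
$$

The three brackets arise when the shared spin is 3, 1 and 2, respectively. Hence $\|[V,W]\|^2=\frac1{64}\sum T_{123}^2$, summed over ordered triples.

If $z_{ij}=0$, four terms remain in Eq. (A2). Regarded as vectors indexed by ordered triples, two have norm at most $\Lambda_K(2\sum_{i<j}a_{ij}^2)^{1/2}$. The other two obey the same bound with $\Lambda$ in place of $\Lambda_K$. The triangle inequality gives

$$
\|[V,W]\|^2\le\frac{(\Lambda+\Lambda_K)^2}8\sum_{i<j}a_{ij}^2. \tag{A3}
$$

Suppose instead that $K_{ij}=-C_{ij}/2$ and $W=\sum w_{ij}V_{ij}$. Define $P_3=C_{13}C_{23}(w_{23}-w_{13})$, obtain $P_1$ and $P_2$ by cyclic permutation, and let $P=P_1+P_2+P_3$. Then $T_{123}=\frac34P_3-\frac12P$, which changes sign under $1\leftrightarrow2$. The six orderings of a triple contribute

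$$
2\sum_{k=1}^3\Big(\frac34P_k-\frac12P\Big)^2=\frac98\sum_{k=1}^3P_k^2 .
$$

The cross terms cancel, and we obtain the identity

$$
\|[V,W]\|^2=\frac9{512}\sum_k\sum_{i<j}C_{ik}^2C_{jk}^2\,(w_{ik}-w_{jk})^2. \tag{A4}
$$

## Appendix B: Sums for the dipolar core

Here $q_i=c_i=\epsilon h_i$ and $w_{ij}=\epsilon\max(u_i,u_j)$. The density bound and integration by parts give

$$
\sum_iu_i^2\le\int_{R_0}^\infty\mathcal N\,\frac{r^3}{R_0^3}\,\frac{6R_0^6}{r^7}\,dr=2\mathcal N .
$$

We assign each bond to its inner spin $i$, so that $w_{ij}=\epsilon u_i$. Since $\|V_{ij}\|^2=3C_{ij}^2/32$,

$$
\|B-Q\|^2\le\frac3{32}\epsilon^2\Lambda^2\sum_iu_i^2\le\frac3{16}\Omega^2 .
$$

*Two-spin terms.* A bond contributes $\frac1{32}\epsilon^2C_{ij}^2(1-u_i)^2(h_i-h_j)^2$ to the squared norm of Eq. (A1). This vanishes unless $r_i>R_0$.

Join the two spins by a straight segment, and replace any chord inside the sphere of radius $r_i$ by the shorter great-circle arc. The resulting path has length at most $\pi r_{ij}/2$, and along it $|\nabla h|\le6b_e/r_i^4$. Therefore

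$$
|h_i-h_j|\le3\pi\Lambda\,u_i^{4/3}\,r_{ij}/R_0 .
$$

On $[0,1]$ we have $(1-u)u^{1/3}<1/2$. The two-spin terms consequently sum to at most

$$
\frac{9\pi^2}{128}\,\frac{\epsilon^2\Lambda^2v^2}{R_0^2}\sum_iu_i^2\le\frac{9\pi^2}{64}\,\frac{\Omega^2v^2}{R_0^2}.
$$

*Three-spin terms.* Write $w_{ik}=\epsilon[u_k+(u_i-u_k)_+]$, where $x_+=\max(x,0)$. Then

$$
(w_{ik}-w_{jk})^2\le\epsilon^2\big[(u_i-u_k)_+^2+(u_j-u_k)_+^2\big].
$$

As a function of radius, $u$ is non-increasing and satisfies $|u'|\le3u/R_0$. Hence $(u_i-u_k)_+\le3u_ir_{ik}/R_0$. Equation (A4) gives

$$
\|[V,W]\|^2\le\frac9{512}\,\epsilon^2\Lambda^2\sum_{i,k}C_{ik}^2(u_i-u_k)_+^2\le\frac{81}{256}\,\frac{\Omega^2v^2}{R_0^2}. \tag{B1}
$$

This completes the proof of Eq. (12).

*Values for silicon.* Label the sites by integer vectors $\mathbf k$, in units of a quarter of the lattice constant 0.543 nm. For a field along a cube axis, the shell average of $(1-3\cos^2\theta)^2$ is $3(k_x^4+k_y^4+k_z^4)/k^4-1$. Summing the shells with $k^2\le48$ and integrating the remainder gives

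$$
\sum\frac{(1-3\cos^2\theta)^2}{k^6}\simeq0.0291,\qquad\sum\frac{(1-3\cos^2\theta)^2}{k^4}\simeq0.53 .
$$

These yield the values of $\Lambda$ and $v$ in Section IV. Each lattice Voronoi cell lies within 0.235 nm of its site. The density bound therefore holds in the mean if $n$ is raised by a factor $(1+0.235\,{\rm nm}/R_0)^3\simeq1.15$, which is included in the value 0.07 s.

For the leading-order estimate, we replace differences by gradients and sums by integrals. This gives $\|B-Q\|^2\simeq3\Omega^2/32$. The two-spin terms are at most $\frac1{64}n\epsilon^2v^2\int(1-u)^2|\nabla h|^2d^3r$, and the middle expression in Eq. (B1) becomes $\frac3{1024}n\epsilon^2\Lambda^2v^2\int|\nabla u|^2d^3r$. In units of $\Omega^2v^2/R_0^2$, these are $81/3520$ and $81/5120$. The constants in Eq. (12) then become 0.31 and 0.05, giving 0.17 s.

## Appendix C: Asymptotic solution of the transport equations

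Put $m=\chi_mq$ and $e=\chi_ew$. In the norm $\|(q,w)\|^2=\int(\chi_mq^2+\chi_ew^2)\,d^3r$, Eq. (14) is generated by the non-negative quadratic form

$$
\mathcal E(q,w)=\int\big(D\chi_m|\nabla q-w\nabla h|^2+D_e\chi_e|\nabla w|^2\big)\,d^3r .
$$

By the regression hypothesis, $\mu$ is the spectral measure of $B=(c,0)$ for this form. Thus, for $z>0$,

$$
G(z)\equiv\int\mu(d\gamma)\frac{z\gamma}{z+\gamma}=\min_Q\big[z\|B-Q\|^2+\mathcal E(Q)\big].
$$

Only $B-Q$ needs to be normalisable, so the singularity of $c$ at the origin is harmless. Writing $Q=(c-\epsilon U,\epsilon y)$, we have

$$
\frac G{\epsilon^2}=\min_{U,y}\int\Big[z\chi_mU^2+z\chi_ey^2+D\chi_m|(1-y)\nabla h-\nabla U|^2+D_e\chi_e|\nabla y|^2\Big]d^3r .
$$

Define $y_0=\gamma(\mathbf r)/[z+\gamma(\mathbf r)]$, $\mathbf p=(1-y_0)\nabla h$ and $G_0=\epsilon^2\chi_ez\int y_0\,d^3r$.

The trial pair $U=0$, $y=y_0$ gives an upper bound on $G$. For a lower bound, drop $|\nabla y|^2$ and apply $|\mathbf A|^2\ge2\mathbf A\cdot\mathbf p-|\mathbf p|^2$ to $\mathbf A=(1-y)\nabla h-\nabla U$. Then integrate $\mathbf p\cdot\nabla U$ by parts and minimise pointwise over $U$ and $y$. The two bounds are

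$$
-\frac{\epsilon^2D^2\chi_m}z\int(\nabla\cdot\mathbf p)^2d^3r\ \le\ G-G_0\ \le\ \epsilon^2D_e\chi_e\int|\nabla y_0|^2d^3r. \tag{C1}
$$

Since $g>0$, $\mathbf p$ vanishes as $r^4$ at the origin and as $r^{-4}$ at infinity. There are therefore no boundary terms, and both integrals converge.

Set $z=s/t$ and rescale lengths by $R_t=R_0(48Dt/R_0^2)^{1/8}$. For each fixed $s>0$, the relative errors in Eq. (C1) are of order $Dt/R_t^2$ and $D_et/R_t^2$. At times $t\propto\epsilon^{-10/19}$, both tend to zero as $\epsilon^{2/19}$.

Finally, put $x=\gamma t$. The convergence of $G/G_0$ is convergence of the integrals of $(1+x)/(s+x)$ against the suitably normalised measure $x\mu/(1+x)$. These functions span a dense subspace of the continuous functions on $[0,\infty]$, and $(1+x)\psi(x)/x$ is continuous there. To leading order, $\mu$ in Eq. (15) may therefore be replaced by the measure belonging to $G_0$. That measure assigns weight $\epsilon^2\chi_e\,d^3r$ to the rate $\gamma(\mathbf r)$, as used in Eq. (17).
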